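\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\triplet}{\mathcal W(p)}
\newcommand{\singlet}{\overline{M(1)}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\tc}{\mathbin{\tilde\circ}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[$ADE$ subalgebras of $\triplet$]{$ADE$ subalgebras of the triplet vertex algebra $\triplet$: irreducible modules and Zhu's algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\ge2$ and every finite group $\Gamma$ of automorphisms of the triplet vertex algebra $\triplet$, we classify the irreducible $\triplet^\Gamma$--modules and determine Zhu's algebra. For dihedral groups this proves a conjecture of Adamovi\'c, Lin and Milas. The three exceptional orbifolds have $21p$, $28p$ and $37p$ irreducible modules. We also prove, with an explicit constant, the constant term identity on which their classification of $\singlet^+$--modules depends, and their conjecture on twisted modules for the singlet algebra $\singlet$. Finally, we show that for $m\ge2$ the $C_2$--algebra and Zhu's algebra of $\triplet^{D_m}$ have the same dimension exactly when $m=2$.
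\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The triplet vertex algebra $\triplet$, $p\ge2$, is the basic example of a $C_2$--cofinite vertex operator algebra which is not rational \cite{am1}. Its automorphism group is $PSL(2,\C)$ \cite{alm1}. Its finite orbifolds are therefore indexed by the cyclic groups $A_m$ of order $m$, the dihedral groups $D_m$ of order $2m$, and the tetrahedral, octahedral and icosahedral groups $E_6,E_7,E_8$.

Adamovi\'c, Lin and Milas \cite{alm2} approached the dihedral series through the orbifold $\singlet^+$ of the singlet algebra by an involution $\Psi$, in analogy with the work of Dong and Nagatomo at central charge one \cite{dn}. Their three main theorems are conditional. The classification of twisted $\singlet$--modules needs a coprimality condition, checked for $p\le20$. The classifications for $\singlet^+$ and $\triplet^{D_2}$ need a constant term identity, checked for $p\le10$. For general $m$ they conjectured the list of irreducible modules and the dimension of Zhu's algebra, and in \cite{alm3} they reduced this to further combinatorial conjectures.

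We prove all three conjectures of \cite{alm2} and treat the whole $ADE$ list. Everywhere below $p\ge2$ is arbitrary, and
$$h(\mu)=\frac{\mu^2-(p-1)^2}{4p},\qquad h_{i,j}=h(jp-i).$$
The first result contains \cite[Conjecture 5.3]{alm2}.

\begin{theorem}\label{A}
The twisted Zhu's algebra of the singlet algebra is
$$A_\Psi(\singlet)\cong\C[x]\Big/\Big\langle\prod_{j=1}^p\big(x-h(j-\tfrac12)\big)\Big\rangle,$$
and every admissible $\Psi$--twisted $\singlet$--module is completely reducible.
\end{theorem}

With each power of a difference expanded in nonnegative powers of its second variable, set
\begin{multline*}
\widetilde G_p(t)=\Res_{z,z_1,\dots,z_4}
\frac{z^{8p-3}(1+z)^{6p-2-2t}\prod_{i<j}(z_i-z_j)^{2p}}{(z_1-z)^{4p}(z_2-z)^{4p}(z-z_4)^{4p}}\\
\times\big((z_3-z)^{-4p}-(z-z_3)^{-4p}\big)\prod_{i=1}^4\frac{(1+z_i)^t}{z_i^{4p}}.
\end{multline*}
Part (1) of the next theorem is \cite[Conjecture 7.6]{alm2}, with the constant made explicit.

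\begin{theorem}\label{B}
{\rm(1)} We have
$$\widetilde G_p(t)=\kappa_p\binom{t+p+1/2}{4p}\binom{t+2p}{4p-1}\binom{t}{4p-1},$$
where
$$\kappa_p=(-1)^p\,3\cdot2^{4p+3}\,\frac{(4p-1)!^2\,(4p-3)!!\,(4p-1)!!}{(p-1)!^4\,(6p-1)!!\,(10p-1)!!}.$$

{\rm(2)} $A(\singlet^+)\cong\C[x]\times\C^{3p}$. Every irreducible $\N$--graded $\singlet^+$--module occurs in an irreducible untwisted or $\Psi$--twisted $\singlet$--module.
\end{theorem}

Regard a finite subgroup $\Gamma\subset PSL(2,\C)$ as a group of rotations of the sphere. Let $n_j$ be the orders of the stabilizers of its oriented rotation axes, one for each orbit, and put
$$\nu_\Gamma=2+\sum_j(n_j^2-1),\qquad
k_\Gamma=\Big|\bigcup_j\big(\tfrac1{n_j}\Z/\Z\big)^2\Big|.$$
Since $D_1$ is conjugate to $A_2$, we take $m\ge2$ in type $D$. The values are as follows.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
\Gamma&A_m&D_m,\ m\text{ even}&D_m,\ m\text{ odd}&E_6&E_7&E_8\\\hline
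(n_j)&(m,m)&(2,2,m)&(2,2,m)&(2,3,3)&(2,3,4)&(2,3,5)\\\hline
\nu_\Gamma&2m^2&m^2+7&m^2+7&21&28&37\\\hline
k_\Gamma&m^2&m^2&m^2+3&12&24&36\\\hline
\end{array}$$
Our main theorem contains \cite[Conjecture 10.4]{alm2}. We write $\cP(W)=W/C_2(W)$.

\begin{theorem}\label{C}
Let $\Gamma\subset PSL(2,\C)$ be finite.
\begin{enumerate}
\item $\triplet^\Gamma$ has exactly $\nu_\Gamma p$ irreducible modules. They are listed in Theorem \ref{list}.
\item If $\Gamma$ is not cyclic, then
$$A(\triplet^\Gamma)\cong\big(\C[x]/\ev{x^2}\big)^{p-1}\times\C^{(\nu_\Gamma-1)p+1},$$
a commutative algebra of dimension $(\nu_\Gamma+1)p-1$. In the cyclic case
$$A(\triplet^{A_m})\cong\big(\C[x]/\ev{x^2}\big)^{p-1}\times M_2(\C)^p\times\C^{(2m^2-2)p+1}.$$
\item $\dim\cP(\triplet^{D_m})\ge\dim A(\triplet^{D_m})+(m-2)(p-1)$ for $m\ge2$. For $m=2$ both dimensions are $12p-1$.
\item The irreducible characters of $\triplet^\Gamma$ have a modular closure of dimension $(k_\Gamma+2)p-1$.
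\end{enumerate}
\end{theorem}

Let us describe what was known and what we use. For cyclic groups, (1) is due to Adamovi\'c--Milas \cite{am3} and Creutzig--McRae--Yang \cite{cmy}. For the trivial group, (2) is in \cite{am2}. The types $E_6,E_7$ were studied by Lin \cite{lin}. The $C_2$--cofiniteness of $\triplet^\Gamma$ was proved in types $A$ and $D$ in \cite{alm1,alm2}. It follows from Miyamoto's theorem \cite{miy} for solvable groups and from Riesen's recent preprint \cite{rie} in general; see also \cite{xu} for the icosahedral orbifold at central charge one. We include a short direct proof. Parts (1) and (2) rely on McRae's equivariantization theorem \cite{mcr}, and (2) also on the projective modules of \cite{nt,my}. The conjectures of \cite{alm3} are not needed.

The method of evaluating relations on Fock spaces comes from \cite{a,am1,am2}. Our additional observation is that the relevant two-point function is a power of $z$ times a rational function with explicit leading terms at $0$ and $\infty$. This lets us use all the relations at once. It also shows that $\widetilde G_p(t)$ collapses to a single Morris constant term at $t=-p-3/2$.

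\section{The vertex algebras $\singlet^+$ and $\triplet^\Gamma$}\label{setup}

Put $V=\triplet$, $G=PSL(2,\C)$ and $c=1-6(p-1)^2/p$. We recall some facts from \cite{am1,alm1,alm2}. The algebra $V$ is a simple subalgebra of the lattice vertex algebra $V_L=\bigoplus_k M(1)\otimes e^{k\alpha}$, where $\ev{\alpha,\alpha}=2p$, with conformal vector
$$\omega=\tfrac1{4p}\alpha(-1)^2{\bf1}+\tfrac{p-1}{2p}\alpha(-2){\bf1}.$$
Vectors in $M(1)\otimes e^{k\alpha}$ are said to have \emph{charge} $k$. A maximal torus $T\cong\C^\times$ of $G$ acts on charge $k$ by the $k$-th power, and $Q=e^\alpha_0$ is the raising operator of $\mathfrak{sl}_2$. Let $S^d$ be the irreducible $SL(2,\C)$--module of dimension $d+1$. Then
$$V=\bigoplus_{n\ge0}\cH_n\otimes L(c,\Delta_n),\qquad\Delta_n=n(n+1)p-n,$$
where $\cH_n\cong S^{2n}$ has the basis $u_{n,k}=Q^{n+k}e^{-n\alpha}$, $|k|\le n$. The vectors $\omega$, $F=u_{1,-1}$, $H=u_{1,0}$, $E=u_{1,1}$ strongly generate $V$. Put $\Delta=\Delta_1=2p-1$. The invariant bilinear form of $V$ is nondegenerate and $G$--invariant, so
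\begin{equation}\label{form}
H_{2\Delta-1}H,\ E_{2\Delta-1}F\in\C^\times{\bf1}.
\end{equation}

The singlet algebra $\singlet=V^T$ is strongly generated by $\omega$ and $H$. The involution $\Psi$ normalizes $T$ and sends $H$ to $-H$. We have $D_m=\ev{A_m,\Psi}$ with $A_m\subset T$, and $\singlet^+=V^{\ev{T,\Psi}}$. Write $H^{(2)}=u_{2,0}$.

Unless called admissible or $\N$--graded, a (twisted) module is grading-restricted, with $L(0)$ not necessarily semisimple. Its \emph{top} is its lowest graded piece. For $s\in G$, the module $X^s$ is $X$ with $v$ acting as $sv$. The irreducible $V$--modules are
\begin{equation}\label{simples}
\Lambda(i)=\bigoplus_{d\text{ even}}S^d\otimes L(c,h_{i,d+1}),\qquad
\Pi(i)=\bigoplus_{d\text{ odd}}S^d\otimes L(c,h_{i,d+1})\qquad(1\le i\le p),
\end{equation}
and the displayed actions of $SL(2,\C)$ are compatible with the action on $V$.

Identify $\cH=\bigoplus_n\cH_n$, as a $G$--module, with the algebra of binary forms of even degree. The following argument is in the spirit of \cite{dg}.

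\begin{lemma}\label{gen}
Let $K\subset G$ be a subgroup and $W=V^K$. As a module over the polynomials in the class of $\omega$, each of $\cP(W)$ and $A(W)$ is generated by ${\bf1}$ and any set of homogeneous generators of the algebra $\cH^K$.
\end{lemma}

\begin{proof}
Since $\cP(W)$ surjects onto the graded algebra associated with the weight filtration of $A(W)$, it suffices to treat $\cP(W)$. The Virasoro descendants of $a\in\cH^K$ map into $\C[\overline\omega]\overline a$. Let $a\in\cH_n$ and $b\in\cH_{n'}$, with $n,n'\ge1$. The vector $a_{-2nn'p-1}b$ has weight $\Delta_{n+n'}$, so it is the sum of an element of $\cH_{n+n'}$ and descendants of the $\cH_l$ with $l<n+n'$. The first summand is $G$--equivariant in $a\otimes b$ and nonzero on $e^{-n\alpha}\otimes e^{-n'\alpha}$. Hence it is a nonzero multiple of the product $ab$. If $a$ and $b$ are $K$--invariant, all the summands lie in $W$ and their sum lies in $C_2(W)$. Induction on the degree finishes the proof.
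\end{proof}

For $\mu\in\C$ we always write $t=\mu+p-1$. The Fock space $\cF_\mu=M(1)\otimes e^{t\alpha/2p}$ has a lowest weight vector $v_\mu$ of weight $h(\mu)$. If $\mu\notin\Z$, it is an irreducible Virasoro Verma module, by the Kac determinant formula. For $a\in V_L$ of charge $k$ put
$$\ev a_\mu=\ev{v_{\mu+2pk}',Y(a,1)v_\mu}.$$
This number is obtained from $a$ by the substitution $\alpha(-j)\mapsto(-1)^{j-1}t$, $e^{k\alpha}\mapsto1$. For $k=0$ it is the eigenvalue of the zero mode $o(a)$ on $v_\mu$. Similarly, let $\chi(a)$ be given by the substitution $\alpha(-j)\mapsto\delta_{j,1}$, $e^{k\alpha}\mapsto1$.

\begin{lemma}\label{morris}
With $r=n+k$ and $b=(n-k+1)p-1$,
$$\ev{u_{n,k}}_\mu=(-1)^{pr(r-1)/2}\prod_{l=0}^{r-1}\binom{t+lp}{b}\frac{b!\,((l+1)p)!}{(b+lp)!\,p!}.$$
In particular, $\ev{u_{n,k}}_\mu\ne0$ for $\mu\notin\Z$, and $\chi(u_{n,k})\ne0$.
\end{lemma}

\begin{proof}
The left side is $\Res\prod_{i=1}^rz_i^{-2np}(1+z_i)^t\prod_{i<j}(z_i-z_j)^{2p}$. Apply the Morris identity (see \cite{fw})
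$${\rm CT}\prod_{i=1}^r(1+z_i)^a(1+z_i^{-1})^b\prod_{i\ne j}\Big(1-\frac{z_i}{z_j}\Big)^p
=\prod_{l=0}^{r-1}\frac{(a+b+lp)!\,((l+1)p)!}{(a+lp)!\,(b+lp)!\,p!}$$
with $a=t-b\in\N$, and use polynomiality in $t$. The $M(1)$--factor of $u_{n,k}$ has weight $rb$, so $\chi(u_{n,k})$ is the coefficient of $t^{rb}$.
\end{proof}

\begin{lemma}\label{two}
Let $a,b\in V_L$ be homogeneous of charges $k,-k$, and put $\delta=\deg a+\deg b$.

{\rm(1)} There is a polynomial $P(z)$ of degree at most $\delta-2k^2p$, with coefficients in $\C[\mu]$, such that
$$(1+x)^{\deg a}\ev{Y(a,x)b}_\mu=x^{-\delta}(1+x)^{k\mu+k^2p}P(1+x).$$
Its constant term is $(-1)^\delta\ev a_\mu\ev b_{\mu+2pk}$, and its coefficient of $z^{\delta-2k^2p}$ is $\ev b_\mu\ev a_{\mu-2pk}$.

{\rm(2)} $\chi(Y(a,x)b)\in e^{kx}x^{-2k^2p}\big(\chi(a)\chi(b)+x^{-1}\C[x^{-1}]\big)$.
\end{lemma}

\begin{proof}
(1) By Wick's theorem, the series
$$z^{\deg a}\ev{v'_\mu,Y(b,1)Y(a,z)v_\mu},\qquad z^{\deg a}\ev{Y(a,z-1)b}_\mu,\qquad z^{\deg a}\ev{v'_\mu,Y(a,z)Y(b,1)v_\mu}$$
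are the expansions at $0,1,\infty$ of one element of $z^{k\mu}\C[z^{\pm1},(z-1)^{-1}]$. The pole at $1$ has order at most $\delta$, since $M(1)$ has no negative weights. We have $h(\mu\pm2pk)-h(\mu)=\pm k\mu+k^2p$. So the first and third series are
$$z^{k\mu+k^2p}\big(\ev a_\mu\ev b_{\mu+2pk}+O(z)\big),\qquad
z^{k\mu-k^2p}\big(\ev b_\mu\ev a_{\mu-2pk}+O(z^{-1})\big).$$
This gives the assertions for each $\mu$. Solving the identity for $P(1+x)$ shows that its coefficients are polynomial in $\mu$.

(2) Write $Y(a,x)$ as a combination of normally ordered products of $Y(e^{k\alpha},x)$ and derivatives of $\alpha(x)$. Under $\chi$, the creation part of the exponential gives $e^{kx}$, and the creation part of $\partial^{j-1}\alpha(x)$ gives $\delta_{j,1}$. The factor $x^{k\alpha(0)}$ gives $x^{-2k^2p}$. Every other occurrence of a mode $\alpha(n)$, $n\ge0$, carries a negative power of $x$.
\end{proof}

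\section{Classification of twisted $\singlet$ and $\triplet$--modules}

For $\mu\in\mathbb Q\setminus\Z$ the space
$$X_\mu=\bigoplus_{k\in\Z}\cF_{\mu+2pk}$$
is a $g_\mu$--twisted $V$--module, where $\mu\mapsto g_\mu$ identifies $\mathbb Q/\Z$ with the torsion subgroup of $T$. Its summands are pairwise non-isomorphic irreducible Virasoro modules, and $E,F$ connect neighbouring summands by Lemma \ref{morris}. So $X_\mu$ is irreducible.

By \cite[Section 4 and Theorem 5.2]{alm2} there is $\sigma\in G$ with $\sigma H=\lambda E+\lambda'F$, $\lambda\lambda'\ne0$, such that $X_\mu^\sigma$ is an irreducible $\Psi$--twisted $\singlet$--module for $\mu=\frac12,\frac32,\dots,p-\frac12$.

We use twisted Zhu theory as in \cite{dlm}. Every module $U$ for a (twisted) Zhu's algebra is the top of an admissible module $L(U)$ which is generated by $U$ and in which every nonzero graded submodule meets $U$. This gives a bijection on irreducible objects.

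For $a\in\cH_1$ write $Y(a,z)=\sum_ra(r)z^{-r-\Delta}$. The next lemma is the usual null vector computation \cite{bpz}, with $L(0)$ kept as an operator.

\begin{lemma}\label{null}
Let $U$ be an $L(0)$--stable subspace of a twisted module for $V$ or $\singlet$, annihilated by $L(n)$ for $n>0$. Let $a\in\cH_1$ belong to the vertex algebra in question. If $a(-s)U=0$ for all $s<r$, then
$$r\,a(-r)\big(L(0)-h(r-p)\big)U=0.$$
\end{lemma}

\begin{proof}
In $L(c,\Delta)$ we have
$$\big(L(-1)^3-4pL(-2)L(-1)+2p(2p-1)L(-3)\big)a=0.$$
Apply the vertex operator of this vector to $u\in U$, and put $e=r-\Delta$. By the iterate formula, $L(-n)$ acts on the lowest power of $z$ as $(-z)^{-n}((n-1)L(0)-z\partial_z)$, with $L(0)$ applied to $u$. Thus the coefficient of $z^{e-3}$ is
$$a(-r)\big(e(e-1)(e-2)-4pe(L(0)-e+1)+2p(2p-1)(e-2L(0))\big)u.$$
The operator in parentheses equals $-4pr(L(0)-h(r-p))$.
\end{proof}

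\begin{proposition}\label{tws}
$A_\Psi(\singlet)\cong\C[x]/\ev{\prod_{j=1}^p(x-h(j-\frac12))}$.
\end{proposition}

\begin{proof}
The algebra is generated by $x=[\omega]$ \cite[Lemma 5.1]{alm2}. Let $\C u$ be a one-dimensional module and $X=L(\C u)$. Suppose that $H(-s)u=0$ for all $s<\Delta$. Since the modes are half-integral, locality gives
$$(z-w)^{2\Delta}Y(H,z)Y(H,w)u\in(zw)^{1/2}X[[z,w]].$$
At $z=w$ this series equals $Y(H_{2\Delta-1}H,w)u$, a nonzero constant by (\ref{form}). This is impossible. So the least $r$ with $H(-r)u\ne0$ is a half-integer with $0<r<2p-1$, and Lemma \ref{null} gives $L(0)u=h(r-p)u$. Hence the spectrum of $x$ is contained in $\{h(\mu):\mu=\frac12,\dots,p-\frac12\}$. The modules $X_\mu^\sigma$ show that all these values occur.

It remains to exclude a module $U=\C[x]/\ev{(x-h(\mu))^2}$. For $0<r<p-\mu$ the operator $L(0)-h(r-p)$ is invertible on $U$. By induction, Lemma \ref{null} gives $H(-r)U=0$ in $L(U)$ for these $r$. At $r=p-\mu$ it then shows that $H(\mu-p)$ kills the eigenvector in $U$. That eigenvector generates a module with quotient $X_\mu^\sigma$, where $H(\mu-p)v_\mu=\lambda'v_{\mu-2p}\ne0$. This is a contradiction.
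\end{proof}

The statements about $V$ in the rest of this section can also be extracted from \cite[Section 6]{cmy}. We prove them directly.

\begin{proposition}\label{twv}
Let $g=g_\theta$ with $0<\theta<1$. Then $A_g(V)\cong\C^{2p}$, and the irreducible $g$--twisted $V$--modules are the $X_\mu$ with $\mu\in\theta+\Z$, $|\mu|<p$.
\end{proposition}

\begin{proof}
The vectors $E_{-j}v$ and $F_{-j}v$, $j\ge1$, are congruent modulo $O_g(V)$ to vectors of lower weight. By strong generation, $A_g(V)$ is therefore a quotient of $A(\singlet)$. By \cite{a}, the latter is the coordinate ring of the plane curve parametrized by
$$([\omega],[H])=\Big(h(\mu),\binom{\mu+p-1}{2p-1}\Big).$$
Distinct values $\mu\notin\Z$ give distinct smooth points, at which $\mu$ is a local coordinate.

For every $j\ge1$ we have $\Res_x(1+x)^{\Delta-\theta}x^{-j}Y(E,x)F\in O_g(V)$. Suppose that $\ev\cdot_\mu$ factors through $A_g(V)$, and let $P$ be as in Lemma \ref{two} for $(a,b)=(E,F)$. These relations say that
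$$z^{\mu+p-\theta}P(z),$$
expanded at $z=1$, is a polynomial of degree less than $4p-2$. As $P(1)\ne0$ by (\ref{form}), we get $\mu\in\theta+\Z$. Lemmas \ref{morris} and \ref{two} now give $P(0)\ne0$ and $\deg P=2p-2$. Therefore $0\le\mu+p-\theta\le2p-1$, that is, $|\mu|<p$.

If $A_g(V)$ were not reduced at this point, then $\partial_\mu\ev\cdot_\mu$ would also vanish on the relations. Then $z^{\mu+p-\theta}(P\log z+\partial_\mu P)$ would be a polynomial, which it is not. Finally, the modules $X_\mu$ realize all $2p$ points.
\end{proof}

\begin{theorem}\label{ss}
Every $g$--twisted $V$--module, with $g\ne1$ of finite order, is completely reducible. The same holds for every admissible $\Psi$--twisted $\singlet$--module.
\end{theorem}

\begin{proof}
In the first case we may assume $g\in T$. In both cases there are finitely many irreducible modules, so grading-restricted modules have finite length. Consider an extension $0\to S'\to X\to S\to0$ of irreducible modules, with lowest weights $h'$ for $S'$ and $h=h(\mu)$ for $S$, where $|\mu|<p$. Passing to contragredients, we may assume $h\ge h'$.

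If $h=h'$, the semisimplicity of the twisted Zhu's algebra gives a stable line $U$ in the top of $X$ complementary to the top of $S'$.

Let $h>h'$. Over the Virasoro algebra, $S'$ is a sum of irreducible Verma modules, none of lowest weight $h$. Non-isomorphic irreducible Verma modules have no nontrivial extensions. So the Virasoro singular vectors of weight $h$ in $X$ form a line $U$, which maps onto the top of $S$. For $r<0$ we have $h(r-p)>h$. By Lemma \ref{null} and induction on $r$, all lowering modes of the strong generators annihilate $U$. Their zero modes then preserve singular vectors of weight $h$, hence preserve $U$. The iterate formula extends both properties to all fields.

In either case $U$ generates a submodule with top $U$. It does not contain $S'$, so the extension splits.

Now let $X$ be an admissible $\Psi$--twisted $\singlet$--module, and let $X'$ be the sum of its irreducible graded submodules. If $X'\ne X$, lift an $L(0)$--eigenvector in the top of $X/X'$ to a homogeneous generalized eigenvector $w$. The submodule generated by $w$ is spanned by ordered monomials in the modes of $\omega$ and $H$ applied to $w$, and $H$ has no zero mode. So it is grading-restricted, and hence lies in $X'$, a contradiction.
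\end{proof}

This completes the proof of Theorem \ref{A}.

\section{The constant term identity and irreducible $\singlet^+$--modules}\label{ct}

As in \cite[Lemma 3.1]{alm2}, let $f_p$ be the polynomial of degree $3p-1$ with $\ev{H^{(2)}}_\mu=f_p(h(\mu))$. By Lemma \ref{morris}, this is a nonzero multiple of $\binom t{3p-1}\binom{t+p}{3p-1}$, and it vanishes only for integers $\mu$ with $|\mu|<2p$. Put
$$\Sigma=\{\tfrac12,\tfrac32,\dots,2p-\tfrac12\}\cup\{2p,2p+1,\dots,3p-1\}.$$
Let $a\tc b=\Res_x(1+x)^{\deg a}x^{-3}Y(a,x)b$ and $w_j=Q^je^{-2\alpha}$. Define
$$B_0=w_4\tc w_0+w_0\tc w_4,\qquad B_1=w_3\tc w_1+w_1\tc w_3,\qquad B_2=w_2\tc w_2,$$
$$\tilde u=Q^2(w_1\tc w_1)=B_1+2B_2.$$
Since $\tilde u=Q^3(w_0\tc w_1)-Q^2(w_0\tc w_2)$, writing each $Q$ as a residue gives $\widetilde G_p(t)=\ev{\tilde u}_\mu$. The following reduction is essentially in \cite[Sections 7 and 8]{alm2}.

\begin{lemma}\label{red}
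We have $\widetilde G_p(t)=-\frac14\ev{B_0}_\mu$. There is a polynomial $\ell$ of degree at most $3p$ such that $\widetilde G_p(t)=\ell(h(\mu))f_p(h(\mu))$ and
$$\ell([\omega])*\big([H^{(2)}]-f_p([\omega])\big)=0\quad\text{in }A(\singlet^+).$$
\end{lemma}

\begin{proof}
Applying $Q^4$ to $w_0\tc w_0=0$ gives $B_0+4B_1+6B_2=0$. Hence
$$4\tilde u=2B_2-B_0,\qquad5(B_2-\tilde u)=B_0-B_1+B_2.$$
Since $B_2\in O(\singlet^+)$, the first equation proves the first assertion.

The tensor $w_1\otimes w_1$ has nonzero charge and lies in ${\rm Sym}^2\cH_2\cong S^8\oplus S^4\oplus S^0$. The weights occurring in $w_1\tc w_1$ are at most $12p-2<\Delta_4$. So $\tilde u$ is a sum of Virasoro descendants of $H^{(2)}$ of level at most $6p$. The standard relation $[L(-n)v]=(-1)^n((n-1)[\omega]+\deg v)*[v]$ gives $[\tilde u]=\ell([\omega])*[H^{(2)}]$ with $\deg\ell\le3p$.

The vector $B_0-B_1+B_2$ has charge zero and is killed by $Q$, so it lies in $V^G=L(c,0)$. Thus $[\tilde u]$ is also a polynomial in $[\omega]$. Evaluation on the vectors $v_\mu$ shows that this polynomial is $\ell f_p$.
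\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Apply Lemma \ref{two} with $k=\pm2$ and $\delta=12p-4$. It gives
\begin{equation}\label{sum}
\ev{B_0}_\mu=\sum_{j=0}^{4p-4}\left(P_j^+(\mu)\binom{2\mu+4p+j}{12p-2}+P_j^-(\mu)\binom{-2\mu+4p+j}{12p-2}\right)
\end{equation}
for some polynomials $P_j^\pm$. By Lemma \ref{morris},
$$P_0^+(\mu)=\ev{w_4}_\mu\ev{w_0}_{\mu+4p}=24\prod_{l=0}^3\binom{t+lp}{p-1}.$$

If $\mu\in\frac12+\Z$ and $|\mu|<2p$, every upper entry in (\ref{sum}) is an integer between $0$ and $12p-3$. So $\ev{B_0}_\mu=0$.

Next let $\mu=i-3p$ with $1\le i\le p$. Then $v_\mu=e^{(i-1)\alpha/2p-\alpha}$ is an extremal vector of $S^2$ in $\Lambda(i)$, of weight $h_{i,3}$. It lies in the $(-1)$--eigenspace of $A_2$ on $\Lambda(i)$. By (\ref{simples}), this $V^{A_2}$--module has lowest weight $h_{i,3}$. Since $B_0\in O(V^{A_2})$, again $\ev{B_0}_\mu=0$.

Hence $\ell$ vanishes at the $3p$ points of $h(\Sigma)$, and $\ell(x)$ is a constant multiple of $\prod_{\mu\in\Sigma}(x-h(\mu))$. Multiplying by $f_p$ gives the identity with some constant $\kappa_p$.

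To find the constant take $\mu=-2p-\frac12$, that is, $t=-p-\frac32$. The upper entries in (\ref{sum}) become $j-1$ and $8p+1+j\le12p-3$. Exactly one binomial coefficient survives, namely $\binom{-1}{12p-2}=1$. Since also $\binom{t+p+1/2}{4p}=1$, we obtain
$$\kappa_p\binom{p-3/2}{4p-1}\binom{-p-3/2}{4p-1}=-6\prod_{l=0}^3\binom{(l-1)p-3/2}{p-1}\ne0.$$
Writing these binomial coefficients in terms of double factorials gives the stated value.

(2) Put $x=[\omega]$ and $J=[H^{(2)}]-f_p(x)$. The algebra $\cH^{\ev{T,\Psi}}$ is generated by $H^{(2)}$, so Lemma \ref{gen} gives $A(\singlet^+)=\C[x]+\C[x]J$. Evaluation on Fock spaces is a surjection onto $\C[x]$ with kernel $\C[x]J$. Since $\ell\ne0$, this kernel has dimension at most $3p$.

By \cite[Propositions 3.3 and 6.1]{alm2}, for each $\mu\in\Sigma$ there is an irreducible module on whose top $x=h(\mu)$ and $[H^{(2)}]$ equals $-2f_p(x)$ or $-\frac12f_p(x)$. These give $3p$ distinct characters with $J\ne0$. Together with the Fock evaluation they define an isomorphism $A(\singlet^+)\cong\C[x]\times\C^{3p}$. These $3p$ modules are constructed inside irreducible untwisted or twisted $\singlet$--modules, and so are the modules with $J=0$ \cite[Proposition 3.2]{alm2}.
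\end{proof}

\section{$C_2$--cofiniteness of $\triplet^\Gamma$}\label{cof}

From now on $\Gamma\subset G$ is finite and $W=V^\Gamma$. Let $\chi_0$ be the projection to charge zero followed by $\chi$. On $M(1)$ the map $\chi$ is a character of $\cP(M(1))$. Therefore
\begin{equation}\label{chi}
\chi_0(L(-n)v)=\tfrac{1}{4p}\delta_{n,2}\,\chi_0(v)\qquad(n\ge1,\ v\in V).
\end{equation}

\begin{proposition}\label{c2}
$W$ is $C_2$--cofinite.
\end{proposition}

\begin{proof}
The algebra $\cH^\Gamma$ is finitely generated, so by Lemma \ref{gen} it suffices to show that $\overline\omega$ is nilpotent. Suppose it is not. Then $\cP(W)$ has a character $\xi$ with $\xi(\overline\omega)\ne0$. Rescaling by the grading, we may assume $\xi(\overline\omega)=1/4p$. As a functional on $W$, $\xi$ then satisfies (\ref{chi}).

Let $R_k$ be the space of regular functions $\phi$ on $G$ with $\phi(\zeta g\gamma)=\zeta^k\phi(g)$ for $\zeta\in T$ and $\gamma\in\Gamma$. For $a\in\cH_n$ write $ga=\sum_ka_{[k]}(g)u_{n,k}$. By the Peter--Weyl theorem, $a\mapsto a_{[k]}$ is an isomorphism $\bigoplus_{n\ge|k|}\cH_n^\Gamma\to R_k$.

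For $v\in W$ define $\hat v\in R_0$ by $\hat v(g)=\chi_0(gv)$. For $a\in\cH_n^\Gamma$ we have $\hat a=\chi(u_{n,0})a_{[0]}$, and $\chi(u_{n,0})\ne0$. So there is a linear functional $\lambda$ on $R_0$ with $\xi(v)=\lambda(\hat v)$ for $v\in\cH^\Gamma$. By (\ref{chi}) this holds for all $v\in W$. In particular $\lambda(1)=1$, and for $a\in\cH_n^\Gamma$, $b\in\cH_{n'}^\Gamma$,
$$\xi(Y(a,x)b)=\sum_k\lambda(a_{[k]}b_{[-k]})\,\chi\big(Y(u_{n,k},x)u_{n',-k}\big).$$
The left side is a polynomial in $x^{-1}$. By Lemmas \ref{morris} and \ref{two}, the last factor on the right is $e^{kx}$ times a nonzero Laurent polynomial. The exponentials are linearly independent over $\C(x)$. Hence $\lambda(R_kR_{-k})=0$ for $k\ne0$.

Take $k=|\Gamma|$. For $a\in\cH_1$ the functions $g\mapsto\prod_{\gamma\in\Gamma}a_{[\pm1]}(g\gamma)$ lie in $R_{\pm k}$. At any given $g$, both are nonzero for generic $a$. By the Nullstellensatz, $1=\sum\phi_j\psi_j$ with $\phi_j\in\C[G]$ and $\psi_j\in R_kR_{-k}$. Averaging over $T\times\Gamma$, we may take $\phi_j\in R_0$. Thus $1\in R_kR_{-k}$, contradicting $\lambda(1)=1$.
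\end{proof}

\section{Irreducible $\triplet^\Gamma$--modules and Zhu's algebra}

An \emph{equivariant module} is a direct sum $X=\bigoplus_{g\in\Gamma}X(g)$ of $g$--twisted $V$--modules with a representation of $\Gamma$ such that $\gamma Y(v,z)\gamma^{-1}=Y(\gamma v,z)$. We use the following result of McRae \cite[Main Theorem 1]{mcr}: if $V$ is simple and $V^\Gamma$ is $C_2$--cofinite and of CFT type, then $X\mapsto X^\Gamma$ is an equivalence from equivariant modules to $V^\Gamma$--modules. The tensor structure required there is supplied by \cite{hu}. By Proposition \ref{c2}, the result applies to $W$. Note that, by averaging over $\Gamma$, an equivariant module is semisimple whenever all the $X(g)$ are.

\subsection{Irreducible modules}

Let $\widetilde\Gamma\subset SL(2,\C)$ be the preimage of $\Gamma$. For an irreducible representation $\rho$ of $\widetilde\Gamma$ and $1\le i\le p$, put
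$$M(i,\rho)=\Hom_{\widetilde\Gamma}\big(\rho,\Lambda(i)\oplus\Pi(i)\big)=\bigoplus_{d\ge0}\Hom_{\widetilde\Gamma}(\rho,S^d)\otimes L(c,h_{i,d+1}).$$

The set $T\backslash G$ parametrizes ordered pairs of distinct points of $\mathbb P^1$. Its points with nontrivial stabilizer in $\Gamma$ are the oriented rotation axes. Choose representatives $Ts_j$ for their orbits, so that $s_j\Gamma s_j^{-1}\cap T=A_{n_j}$. For
$$\mu\in\tfrac1{n_j}\Z\setminus\Z,\qquad0<\mu<p,\qquad l\in\Z/n_j\Z,$$
define
$$R_j(\mu,l)=\bigoplus_{k\equiv l\ ({\rm mod}\ n_j)}\cF_{\mu+2pk},$$
where $v\in W$ acts as $s_jv\in V^{A_{n_j}}$.

\begin{theorem}\label{list}
The modules $M(i,\rho)$ and $R_j(\mu,l)$ are irreducible and pairwise non-isomorphic, and they exhaust the irreducible $W$--modules. There are $\nu_\Gamma p$ of them. All their tops are one-dimensional, except that for cyclic $\Gamma$ exactly $p$ tops are two-dimensional.
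\end{theorem}

\begin{proof}
By Clifford theory, a simple equivariant module is given by the $\Gamma$--orbit of an irreducible twisted or untwisted module $S$, together with an irreducible projective representation $\rho$ of its stabilizer $\Gamma_S$ having the same cocycle as $S$. The space of invariants is $\Hom_{\Gamma_S}(\rho,S)$. For untwisted $S$, (\ref{simples}) shows that these spaces are the $M(i,\rho)$.

For twisted $S$ we use Proposition \ref{twv}. Let $\mu\in\mathbb Q\setminus\Z$ and $|\mu|<p$. Since $\ev H_\mu$ is odd in $\mu$ and nonzero, $X_\mu^\Psi\cong X_{-\mu}\not\cong X_\mu$. The stabilizer of $X_\mu$ in $G$ contains $T$. It centralizes $g_\mu$, so it lies in $\ev{T,\Psi}$, and therefore equals $T$. Thus $S\cong X_\mu^s$ for a unique $\mu\in(0,p)$ and a unique coset $Ts$. The twisting automorphism $s^{-1}g_\mu s$ lies in $\Gamma$ exactly when $Ts$ is in the orbit of some $Ts_j$ and $n_j\mu\in\Z$. Then $\Gamma_S$ is cyclic of order $n_j$, and its eigenspaces are the $R_j(\mu,l)$.

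The group $\widetilde\Gamma$ has $2+\sum_j(n_j-1)$ irreducible representations, namely $2m$, $m+3$, $7$, $8$, $9$ in the five types. So the number of modules is
$$p\Big(2+\sum_j(n_j-1)\Big)+p\sum_jn_j(n_j-1)=\nu_\Gamma p.$$

The top of $R_j(\mu,l)$ is a line, because the numbers $h(\mu+2pk)$ are distinct. The top of $M(i,\rho)$ is $\Hom_{\widetilde\Gamma}(\rho,S^d)$ for the least $d$ making this space nonzero. Now $(S^1)^{\otimes d}$ is the sum of $S^d$ and copies of $S^{d'}$ with $d'<d$. Hence $d$ is the distance from the trivial representation to $\rho$ in the McKay graph, and the dimension of the top is the number of shortest paths. For non-cyclic $\Gamma$ this graph is an affine diagram of type $D$ or $E$, which is a tree. For $A_m$ it is a cycle of length $2m$, and only the antipodal vertex has two shortest paths.
\end{proof}

This proves Theorem \ref{C}(1). In particular, the $(m^2+7)p$ modules of \cite[Proposition 10.2]{alm2} form a complete list for $D_m$.

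\subsection{Zhu's algebra}

Let $N$ denote the nilpotent part of $L(0)$, which is an endomorphism of every module. We need two known descriptions of projective modules.

\smallskip
(P1) (\cite{nt}, \cite[Section 7]{my}.) The modules $\Lambda(p)$ and $\Pi(p)$ are projective. Let $\{S,S'\}=\{\Lambda(i),\Pi(p-i)\}$ with $i<p$. Then the projective cover $P$ of $S$ has radical layers $S$, $S'\oplus S'$, $S$, and $N\ne0$ on $P$.

\smallskip
(P2) (\cite[Sections 5 and 7]{my}.) Let $\mathcal O_c^0$ be the tensor category of finite length Virasoro modules generated by the $L(c,h_{i,d+1})$, $1\le i\le p$, $d\ge0$, under tensor products, finite sums and subquotients. In $\mathcal O_c^0$ the modules $L(c,h_{p,d+1})$ are projective. For $i<p$ and $d\ge1$, the module $L(c,h_{i,d+1})$ has a projective cover with socle layers
$$L(c,h_{i,d+1}),\qquad L(c,h_{p-i,d})\oplus L(c,h_{p-i,d+2}),\qquad L(c,h_{i,d+1}).$$
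Projective $V$--modules are summands of modules induced from $\mathcal O_c^0$. Consequently every $V$--module is a union of Virasoro submodules belonging to $\mathcal O_c^0$.

\smallskip
In (P1), the image $NP$ is a proper submodule with head $S$, so it equals $\rad^2P$. Hence, for every $V$--module $X$ and every irreducible $V$--module $S$,
\begin{equation}\label{rad}
\rad^2X=NX,\qquad N^2X=0,\qquad{\rm Ext}^1(S,S)=0.
\end{equation}

\begin{lemma}\label{log}
Let $u$ be a vector of generalized weight $h$ in a $V$--module, with $L(n)u=0$ for $n>0$ and $Nu\ne0$. Then $h=h_{i,1}$ for some $1\le i<p$.
\end{lemma}

\begin{proof}
The Virasoro module $Z$ generated by $u$ belongs to $\mathcal O_c^0$ and has lowest weight $h$. So $h=h_{i,d+1}$ for some $1\le i\le p$ and $d\ge0$. The top of $Z$ is $\C[N]u$. Thus $Z$ has a unique maximal submodule, with quotient $L(c,h)$, and it contains this composition factor twice. By (P2), $i<p$. Suppose $d\ge1$. The projective cover of $L(c,h)$ surjects onto $Z$, and the kernel cannot contain the simple socle. So the kernel is zero, and $Z$ contains the weight $h_{p-i,d}<h$, a contradiction.
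\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Decompose the finite-dimensional algebra $A(W)=\prod_hA^h$ by the generalized eigenvalues of the central element $[\omega]$. Write $N=[\omega]-h\in A^h$. For a finite-dimensional $A^h$--module $U$, the module $L(U)$ is grading-restricted by $C_2$--cofiniteness. So $L(U)=X^\Gamma$ for an equivariant module $X$. By Theorem \ref{ss}, the summand $\bigoplus_{g\ne1}X(g)$ is semisimple, and $N$ vanishes on it.

First take $U=A^h$. By (\ref{rad}) and Lemma \ref{log}, we have $N^2=0$ in $A^h$, and $N=0$ unless $h=h_{i,1}$ with $i<p$.

Next take $U=A^h/NA^h$. Then $N$ vanishes on $L(U)$, hence on $X$ by the equivalence. So $\rad^2X(1)=0$. Every irreducible submodule or quotient of $L(U)$ has lowest weight $h$. The numbers $h_{i,d+1}$, for $1\le i\le p$ and $d\ge0$, are distinct. Hence all the modules $M(i,\rho)$ of lowest weight $h$ arise from a single irreducible $V$--module $S$. The socle and the head of the $V$--module $X(1)$ are semisimple equivariant modules, so both are sums of copies of $S$. Since $\rad X(1)$ lies in the socle, every composition factor of $X(1)$ is $S$. By (\ref{rad}), $X(1)$ is semisimple. Therefore $L(U)$ is semisimple, and so is the algebra $A^h/NA^h$.

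Finally let $h=h_{i,1}$ with $i<p$. The only irreducible module of this lowest weight is $M(i,\rho)$ with $\rho$ trivial, and its top is a line. So $A^h/NA^h=\C$ and $A^h=\C+\C N$. The projective cover of $\Lambda(i)$ has lowest weight $h$, and $N$ is nonzero on its top. Thus $A^h\cong\C[x]/\ev{x^2}$.

All other factors $A^h$ are semisimple, and Theorem \ref{list} gives their matrix blocks.
\end{proof}

\section{The $C_2$--algebra of $\triplet^{D_m}$}

\begin{proof}[Proof of Theorem \ref{C}(3)]
For $m=2$ the assertion is \cite[Theorem 8.10]{alm2}. Its only hypothesis is $\ell\ne0$, which we proved in Section \ref{ct}.

In general, write $W=V^{D_m}=W^+\oplus W^-$ for the eigenspaces of the automorphism acting by $(-1)^{k/m}$ on charge $k$. This induces $\cP(W)=\cP^+\oplus\cP^-$. The space $W^-$ has lowest weight $\Delta_m$, and $W^+$ agrees with $\singlet^+$ in weights below $\Delta_{2m}$.

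If $a,b\in W^-$, then $a_{-2}b$ has weight greater than $2\Delta_m$. Since $2\Delta_m<\Delta_{2m}$, the spaces $\cP^+$ and $\cP(\singlet^+)$ agree in weights up to $2\Delta_m$. In the notation of Section \ref{ct}, the elements
$$x^j\quad(0\le j\le\Delta_m),\qquad x^jJ\quad(0\le j<3p)$$
of $A(\singlet^+)$ are linearly independent and have filtration degree at most $2\Delta_m$. So $\dim\cP^+\ge\Delta_m+1+3p$.

In weights up to $\Delta_m+\Delta_2$, the space $C_2(W)\cap W^-$ is spanned by vectors $a_{-2}b$ and $b_{-2}a$ with $b\in W^-$ and with $a\in W^+$ of weight less than $\Delta_2$. Such an $a$ lies in $L(c,0)$. Hence these vectors are killed by all the functionals $v\mapsto\chi_0(gv)$, $g\in G$. Take $0\ne u\in\cH_m\cap W^-$. By Lemma \ref{morris} and (\ref{chi}), one of these functionals is nonzero on every $L(-2)^ju$. So $\overline\omega^j\overline u\ne0$ for $2j\le\Delta_2=6p-2$, and $\dim\cP^-\ge3p$. Altogether,
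$$\dim\cP(W)\ge\Delta_m+1+6p=(m^2+8)p-1+(m-2)(p-1).\qedhere$$
\end{proof}

We do not determine whether this lower bound is attained for $m\ge3$.

\section{Characters and their modular closure}

\begin{proof}[Proof of Theorem \ref{C}(4)]
Let $\mathcal E(\Gamma)$ be the span of the irreducible characters of $V^\Gamma$. By the orthogonality relations, the characters of the $M(i,\rho)$ span the same space as the series
$$\sum_{d\ge0}{\rm tr}(\gamma|S^d)\,{\rm ch}\,L(c,h_{i,d+1}),\qquad\gamma\in\widetilde\Gamma,\quad1\le i\le p.$$
Every element of $\Gamma$ is conjugate in $G$ into some $A_{n_j}$, and the character of $R_j(\mu,l)$ depends only on $n_j,\mu,l$. So Theorem \ref{list} gives $\mathcal E(\Gamma)=\sum_j\mathcal E(A_{n_j})$.

By \cite[Theorem 6.5]{alm1} (see also \cite[Section 11]{alm2}), the modular closure of $\mathcal E(A_n)$ has the basis
$$\frac{\Theta_{i,pn^2}}\eta\quad(0\le i\le pn^2),\qquad\frac{\partial\Theta_{i,p}}\eta,\quad\frac{\tau\,\partial\Theta_{i,p}}\eta\quad(1\le i<p).$$
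The last $2p-2$ functions do not depend on $n$, and they are linearly independent modulo the span of the first family for all $n$. The first family spans the series $\eta^{-1}\sum_\mu\phi(\mu)q^{\mu^2/4p}$, where $\phi$ is an even function on $\mathbb Q$, supported on $\frac1n\Z$ and of period $2pn$. Such a series determines $\phi$.

Drop the evenness condition for the moment. Decompose the functions $\phi$ by the coset of their support modulo $\Z$ and by the eigenvalue of translation by $2p$. The components are indexed by $(\frac1n\Z/\Z)^2$, and each has dimension $2p$. So the sum of these function spaces over $n=n_j$ has dimension $2pk_\Gamma$. The involution $\mu\mapsto-\mu$ negates the index. Its trace is $2$ on the component of index zero and $0$ on the components whose index has order two. The even functions therefore form a space of dimension $pk_\Gamma+1$. Adding $2p-2$ gives $(k_\Gamma+2)p-1$.
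\end{proof}

\begin{thebibliography}{99}

\bibitem{a} D. Adamovi\'c, Classification of irreducible modules of certain subalgebras of free boson vertex algebra, J. Algebra 270 (2003), 115--132.

\bibitem{alm1} D. Adamovi\'c, X. Lin and A. Milas, ADE subalgebras of the triplet vertex algebra $\triplet$: $A$-series, Commun. Contemp. Math. 15 (2013), 1350028.

\bibitem{alm2} D. Adamovi\'c, X. Lin and A. Milas, ADE subalgebras of the triplet vertex algebra $\triplet$: $D_m$-series, Internat. J. Math. 25 (2014), 1450001; numbering as in arXiv:1304.5711.

\bibitem{alm3} D. Adamovi\'c, X. Lin and A. Milas, Vertex algebras $\triplet^{A_m}$ and $\triplet^{D_m}$ and constant term identities, SIGMA 11 (2015), 019.

\bibitem{am1} D. Adamovi\'c and A. Milas, On the triplet vertex algebra $\triplet$, Adv. Math. 217 (2008), 2664--2699.

\bibitem{am2} D. Adamovi\'c and A. Milas, The structure of Zhu's algebras for certain $\mathcal W$-algebras, Adv. Math. 227 (2011); arXiv:1006.5134.

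\bibitem{am3} D. Adamovi\'c and A. Milas, Some applications and constructions of intertwining operators in LCFT, arXiv:1605.05561.

\bibitem{bpz} A. Belavin, A. Polyakov and A. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, Nuclear Phys. B 241 (1984), 333--380.

\bibitem{cmy} T. Creutzig, R. McRae and J. Yang, Ribbon tensor structure on the full representation categories of the singlet vertex algebras, Adv. Math. 413 (2023); arXiv:2202.05496.

\bibitem{dg} C. Dong and R. Griess, Rank one lattice type vertex operator algebras and their automorphism groups, J. Algebra 208 (1998), 262--275.

\bibitem{dlm} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, Math. Ann. 310 (1998), 571--600.

\bibitem{dn} C. Dong and K. Nagatomo, Classification of irreducible modules for the vertex operator algebra $M(1)^+$, J. Algebra 216 (1999), 384--404.

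\bibitem{fw} P. Forrester and S. O. Warnaar, The importance of the Selberg integral, Bull. Amer. Math. Soc. 45 (2008), 489--534.

\bibitem{hu} Y.-Z. Huang, Cofiniteness conditions, projective covers and the logarithmic tensor product theory, J. Pure Appl. Algebra 213 (2009), 458--475.

\bibitem{lin} X. Lin, ADE subalgebras of the triplet vertex algebra $\triplet$: $E_6$, $E_7$, Internat. J. Math.

\bibitem{mcr} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, Comm. Math. Phys. 383 (2021); arXiv:1910.13226.

\bibitem{my} R. McRae and J. Yang, Structure of Virasoro tensor categories at central charge $13-6p-6p^{-1}$ for integers $p>1$, arXiv:2011.02170.

\bibitem{miy} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015), 1279--1286.

\bibitem{nt} K. Nagatomo and A. Tsuchiya, The triplet vertex operator algebra $W(p)$ and the restricted quantum group at root of unity, arXiv:0902.4607.

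\bibitem{rie} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem{xu} S. Xu, $C_2$-cofiniteness and rationality of the icosahedral orbifold $V_{L_2}^{A_5}$, arXiv:2608.13872.

\end{thebibliography}

\end{document}
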